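\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}
\title{\bf Acyclic orientations with prescribed connectivity to two terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lempel, Even and Cederbaum, it is easy to decide whether a graph has an acyclic orientation in which every vertex lies on a directed path from a given vertex $s$ to a given vertex $t$. More generally one may ask for a {\bf $(k,\ell)$-orientation}: an acyclic orientation in which every other vertex has $k$ arc-disjoint paths from $s$ and $\ell$ arc-disjoint paths to $t$. Kir\'aly and P\'alv\"olgyi showed that this problem is NP-complete for $k=\ell=2$. This leaves the cases in which exactly one of $k,\ell$ equals one.

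We settle all these cases. The problem is NP-complete whenever $k,\ell\geq 1$ and $k+\ell\geq 3$, even if $G-\{s,t\}$ is planar and bipartite and every vertex other than $s,t$ has degree at most $k+\ell+1$. This degree bound is best possible unless P${}={}$NP.

In contrast, we prove that the problem is polynomial for all $k,\ell$ when $G+st$ is planar. Here the requirements may vary from vertex to vertex, and the feasible orientations are described by a system of difference inequalities of linear size. This gives a quadratic algorithm, a certificate of non-existence, and a polynomial algorithm for finding an orientation of minimum cost.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless. Parallel edges are allowed and are counted with multiplicity. Throughout, $G=(V,E)$ is a graph with $n\geq 3$ vertices and $m$ edges in which two vertices $s,t$ are designated as {\bf terminals}. The other vertices are {\bf inner}. By $G+st$ we mean $G$ with one new edge joining the terminals. We begin with the classical theorem on $st$-numberings.

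\begin{theorem}\cite{LEC}\label{thm:LEC}
The vertices of $G$ can be ordered, with $s$ first and $t$ last, so that every inner vertex has an earlier and a later neighbour if and only if $G+st$ is 2-connected.
\end{theorem}

Such an ordering can be found in linear time \cite{ET}. If every edge is directed towards its later end, we obtain an acyclic digraph whose only source is $s$ and whose only sink is $t$. An orientation with these properties is called {\bf bipolar}. Bipolar orientations are a standard tool in planarity testing and graph drawing \cite{FOR}, and they yield the two independent spanning trees of Itai and Rodeh \cite{IR}. It is natural to ask for more than one path in each direction.

\begin{definition}
Let $k,\ell$ be positive integers. A {\bf $(k,\ell)$-orientation} of $G$ is an acyclic orientation which contains, for every inner vertex $v$, $k$ arc-disjoint $(s,v)$-paths and $\ell$ arc-disjoint $(v,t)$-paths. A {\bf $(k,\ell)$-ordering} of $G$ is an ordering of $V$, with $s$ first and $t$ last, in which every inner vertex has at least $k$ edges to earlier vertices and at least $\ell$ edges to later vertices.
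\end{definition}

It is known that the two notions are equivalent (see \cite{KP}). We include the short argument, which also deals with internally disjoint paths.

\begin{proposition}\label{prop:menger}
A graph has a $(k,\ell)$-orientation if and only if it has a $(k,\ell)$-ordering. If no two inner vertices are joined by parallel edges, then the paths in a $(k,\ell)$-orientation can be chosen to be internally disjoint.
\end{proposition}

\pf Every acyclic ordering of a $(k,\ell)$-orientation is a $(k,\ell)$-ordering. Conversely, orient $G$ according to a $(k,\ell)$-ordering and let $v$ be an inner vertex. If $v\in X\subseteq V-s$, then the first vertex of $X$ is inner, so at least $k$ arcs enter $X$. By Menger's theorem there are $k$ arc-disjoint $(s,v)$-paths.

For the last statement, subdivide every arc leaving $s$. Every inner vertex now has at least $k$ distinct in-neighbours. After deleting fewer than $k$ vertices other than $s,v$, we can therefore still walk backwards from $v$ until we reach $s$, and Menger's theorem applies again. Paths to $t$ are treated symmetrically. \qed

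\medskip
In the version with internally disjoint paths, parallel edges between inner vertices are of no use and may be replaced by single edges. Because of this and Proposition \ref{prop:menger}, both of our main theorems hold for that version as well.

Kir\'aly and P\'alv\"olgyi \cite{KP}, answering a question posed by Kir\'aly in 2009, proved that it is NP-complete to decide whether a graph has a $(2,2)$-ordering. Hardness results for the closely related balanced orderings were obtained by Biedl et al.\ \cite{BCGHW} and by K\'ara, Kratochv\'il and Wood \cite{KKW}. Joining every inner vertex to $s$ by a new edge raises $k$ by one, and similarly for $t$ and $\ell$. Hence the problem is NP-complete for all $k,\ell\geq 2$.

Between this result and Theorem \ref{thm:LEC} lie the pairs $(1,\ell)$ with $\ell\geq 2$, and their reverses. The basic case is $(1,2)$, which is not decided in \cite{KP} and, to our knowledge, has remained open. Our first theorem completes the classification.

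\begin{theorem}\label{thm:hard}
Let $k,\ell,r$ be fixed positive integers with $k+\ell\geq 3$. It is NP-complete to decide whether $G$ has a $(k,\ell)$-orientation. This remains true if
\begin{enumerate}
\item[(i)] every inner vertex has degree at most $k+\ell+1$, and
\item[(ii)] $G-\{s,t\}$ is simple, planar and bipartite, and has maximum degree at most $4$ and girth at least $r$.
\end{enumerate}
\end{theorem}

The bound in (i) cannot be lowered unless P${}={}$NP (Proposition \ref{prop:greedy}). Our second theorem shows that the problem changes completely if the planarity assumption in (ii) is extended to $G+st$. Let $f,g$ assign positive integers to the inner vertices. An {\bf $(f,g)$-orientation} is a bipolar orientation in which every inner vertex $v$ has in-degree at least $f(v)$ and out-degree at least $g(v)$. For constant functions this agrees with the earlier definition, by the proof of Proposition \ref{prop:menger}.

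\begin{theorem}\label{thm:planar}
Suppose that $G+st$ is planar. Given $f$ and $g$, one can find an $(f,g)$-orientation of $G$, or conclude that there is none, in time $O(n+m^2)$. If each direction of each edge has a rational cost, and some of the edges have prescribed directions, then a cheapest $(f,g)$-orientation with these directions can be found in polynomial time, whenever one exists.
\end{theorem}

The proof builds on the known description of plane bipolar orientations by an integer potential on the edges, which underlies their lattice structure; see Ossona de Mendez \cite{OdM}, Propp \cite{Propp} and Felsner \cite{Felsner}. In that description the direction of an edge is the parity of its potential, so degree bounds are not linear conditions. The additional step here is to split the potential of each edge between its two ends. Both the direction of an edge and the degree bounds can then be expressed by differences of two variables.

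The rest of the paper is arranged as follows. Section \ref{sec:gadgets} shows how a requirement of type $(1,2)$ forces a direction on an undirected edge, and uses this to build a device with two states (Lemma \ref{lem:switch}). Theorem \ref{thm:hard} is proved in Section \ref{sec:hard}. In Section \ref{sec:plane} we describe plane bipolar orientations by potentials on half-edges (Lemma \ref{lem:potential}). Section \ref{sec:system} contains a characterization of the graphs with $G+st$ planar that have an $(f,g)$-orientation (Corollary \ref{cor:char}) and the proof of Theorem \ref{thm:planar}. Section \ref{sec:remarks} closes with two open problems.

\section{Forcing the direction of an edge}\label{sec:gadgets}

It is convenient to remove the terminals and to record, at each vertex, the part of its requirement that the terminals do not supply.

\begin{definition}
A {\bf typed graph} is a graph $H$ in which every vertex $v$ has a {\bf type} $(i_v,j_v)\in\{0,1\}\times\{0,1,2\}$ such that
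\begin{equation}\label{eq:slack}
d_H(v)\leq i_v+j_v+1.
\end{equation}
An ordering $\prec$ of $V(H)$ {\bf satisfies} $v$ if $v$ has at least $i_v$ edges to earlier vertices and at least $j_v$ edges to later vertices. It is {\bf feasible} if it satisfies every vertex.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $k\geq 1$, $\ell\geq 2$ and $r\geq 1$ be fixed. From a planar typed graph $H$ one can construct, in polynomial time, a graph $G$ with properties (i) and (ii) of Theorem \ref{thm:hard} which has a $(k,\ell)$-ordering if and only if $H$ has a feasible ordering.
\end{lemma}

\pf Replace every edge of $H$ by a path of length $2r$ and give the new vertices type $(1,1)$. The resulting typed graph $H'$ is simple, planar and bipartite, and has girth at least $4r$. By (\ref{eq:slack}) its maximum degree is at most $4$.

In a feasible ordering of $H'$ every new vertex lies between its two neighbours. Thus each of the new paths is monotone, and the restriction of the ordering to $V(H)$ is feasible for $H$. Conversely, a feasible ordering of $H$ extends to one of $H'$ by inserting each path monotonically between its ends.

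Form $G$ from $H'$ by adding $s$ and $t$, and joining each $v\in V(H')$ to $s$ by $k-i_v$ edges and to $t$ by $\ell-j_v$ edges. By (\ref{eq:slack}) we have $d_G(v)\leq k+\ell+1$. An ordering with $s$ first and $t$ last is a $(k,\ell)$-ordering of $G$ precisely when its restriction to $V(H')$ is feasible. \qed

\medskip
An {\bf arrow} from $u$ to $v$ consists of a vertex $p$ of type $(1,2)$, a vertex $q$ of type $(1,1)$, the edges $up$ and $qv$, and two parallel edges $pq$. No other edges are incident with $p$ or $q$.

\begin{lemma}\label{lem:arrow}
An ordering satisfies both $p$ and $q$ if and only if $u\prec p\prec q\prec v$.
\end{lemma}

\pf Suppose that both vertices are satisfied. If $q\prec p$, then $p$ has at most one edge to a later vertex. Hence $p\prec q$. Now $u$ is the only possible earlier neighbour of $p$, and $v$ is the only possible later neighbour of $q$. The converse is immediate. \qed

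\medskip
A {\bf switch} consists of the following seven vertices and two arrows.
\begin{center}
\begin{tabular}{c|ccccc}
vertex & $a$ & $b_1,b_2$ & $u_1,u_2$ & $z$ & $w$\\ \hline
type & $(1,2)$ & $(1,1)$ & $(0,1)$ & $(1,1)$ & $(1,0)$
\end{tabular}
\end{center}
The arrows go from $a$ to $b_1$ and from $a$ to $b_2$, and the remaining edges are
\[
b_1u_1,\quad u_1z,\quad b_2u_2,\quad u_2z,\quad zw,\quad wa.
\]
The vertices $a,b_1,b_2$ are the {\bf ports}. When a switch is part of a larger typed graph, each port has exactly one edge to a vertex outside the switch, called its {\bf outer neighbour}, and no other edge leaves the switch.

With these edges, $a$ has degree $4$, the vertices $b_1,b_2,z$ have degree $3$, and $u_1,u_2,w$ have degree $2$. So (\ref{eq:slack}) holds. Apart from the doubled edges, a switch is the union of three internally disjoint $(a,z)$-paths. By drawing the path $awz$ in the middle, we obtain a plane drawing with all three ports on the outer face.

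\begin{lemma}\label{lem:switch}
Let $S$ be a switch in a typed graph.
\begin{enumerate}
\item[(a)] If $a$ precedes its outer neighbour in a feasible ordering, then each of $b_1,b_2$ precedes its outer neighbour.
\item[(b)] The vertices of $S$ can be ordered so that all of them are satisfied whenever the three outer neighbours come after $S$.
\item[(c)] The vertices of $S$ can be ordered so that all of them are satisfied whenever the three outer neighbours come before $S$.
\end{enumerate}
\end{lemma}

\pf Suppose that $a$ precedes its outer neighbour. By Lemma \ref{lem:arrow}, it also precedes its neighbours in the two arrows. Hence $w\prec a$. Since $w$ needs an earlier neighbour, we obtain
\[
z\prec w\prec a\prec b_i\qquad (i=1,2).
\]
Suppose that $b_i$ comes after its outer neighbour. It also comes after its neighbour in the arrow, so $b_i\prec u_i$. Since $u_i$ needs a later neighbour, we get $b_i\prec u_i\prec z$, a contradiction. This proves (a).

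For (b) and (c) use, respectively, the orderings
\[
u_1,\ u_2,\ z,\ w,\ a,\ b_1,\ b_2
\qquad\mbox{and}\qquad
a,\ b_1,\ b_2,\ u_1,\ u_2,\ z,\ w,
\]
and insert the vertices of the two arrows between $a$ and $b_1$ as in Lemma \ref{lem:arrow}. In both orderings $u_i\prec z\prec w$, so $u_1,u_2,z,w$ are satisfied. In both, the arrows give $a$ two later neighbours and give each $b_i$ an earlier neighbour. In the first ordering, $w$ precedes $a$ and each $b_i$ precedes its outer neighbour. In the second, the outer neighbour of $a$ precedes $a$ and each $b_i$ precedes $u_i$. \qed

\section{Finding a $(1,2)$-orientation is NP-complete}\label{sec:hard}

A formula in conjunctive normal form is {\bf planar} if its variable--clause incidence graph is planar. Lichtenstein \cite{Lich} proved that satisfiability is NP-complete for planar formulas with at most three literals in each clause. We call a planar formula {\bf special} if
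\begin{itemize}
\item every clause is either {\bf positive}, consisting of one, two or three unnegated variables, or {\bf negative}, consisting of two negated variables, and
\item every variable lies in exactly one positive clause and in at most two negative clauses.
\end{itemize}
The next lemma uses the standard replacement of a variable by a cycle of implications.

\begin{lemma}\label{lem:special}
Satisfiability is NP-complete for special formulas.
\end{lemma}

\pf Let $\Phi$ be a planar formula whose clauses have between one and three literals, on distinct variables, and fix a plane drawing of its incidence graph. Consider a variable $x$, and number its occurrences $1,\ldots,h$ in their cyclic order around $x$. Introduce new variables $x_j,x'_j,y_j$ for $1\leq j\leq h$, and replace the $j$th occurrence of $x$, whether negated or not, by $y_j$. With indices modulo $h$, add the clauses
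\begin{equation}\label{eq:cycle}
x_j\vee x'_j,\qquad \neg x'_j\vee\neg x_{j+1}.
\end{equation}
Add also $\neg y_j\vee\neg x'_j$ if the $j$th occurrence was $x$, and $\neg y_j\vee\neg x_j$ if it was $\neg x$. Let $\Phi'$ be the result of doing this for every variable.

In the incidence graph, $x$ has been replaced by a cycle from which $h$ disjoint paths lead to the old clauses, in the original cyclic order. Hence $\Phi'$ is planar, and by construction it is special.

A satisfying assignment of $\Phi$ gives one of $\Phi'$: put $x_j=x$ and $x'_j=\neg x$, and give $y_j$ the value of the literal it replaced. Conversely, consider a satisfying assignment of $\Phi'$. If $x'_j$ is true, then by (\ref{eq:cycle}) $x_{j+1}$ is false and $x'_{j+1}$ is true. So either all $x'_j$ are true and all $x_j$ are false, or all $x'_j$ are false and all $x_j$ are true. Give $x$ the common value of the $x_j$. Whenever $y_j$ is true, its negative clause shows that the literal it replaced is true. Thus $\Phi$ is satisfied. \qed

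\begin{theorem}\label{thm:typed}
It is NP-complete to decide whether a planar typed graph has a feasible ordering.
\end{theorem}

\pf The problem is clearly in NP. Given a special formula $\Phi$, we construct a typed graph $H$. For every variable $x$ take a switch $S_x$ with ports $a_x,b_{x,1},b_{x,2}$. Then add the following {\bf connectors}.
\begin{itemize}
\item For a positive clause with at most two variables, add a vertex of type $(1,0)$ and join it to $a_x$ for each variable $x$ of the clause.
\item For a positive clause $x\vee x'\vee x''$, add a vertex $c$ of type $(1,1)$, a vertex $c'$ of type $(1,0)$, and the edges $ca_x$, $ca_{x'}$, $cc'$ and $c'a_{x''}$.
\item For a negative clause, add a vertex of type $(0,1)$. For each of the two variables $x$ of the clause, join it to one of $b_{x,1},b_{x,2}$. Different clauses use different ports.
\item Join every port which is still unused to a new vertex of type $(0,0)$.
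\end{itemize}
Every port now has exactly one outer neighbour, and this neighbour is a connector. All connectors satisfy (\ref{eq:slack}). The graph $H$ arises from the incidence graph of $\Phi$ by subdividing some edges, adding some pendant edges, and replacing vertices of degree three by switches. The drawing of a switch may be reflected, so either cyclic order of its ports is available. Hence $H$ is planar. It can be constructed in polynomial time.

Suppose that $H$ has a feasible ordering. Declare $x$ to be true if and only if $a_x$ precedes its outer neighbour. The connector of a positive clause with at most two variables has an earlier neighbour, so this clause is satisfied. For a clause $x\vee x'\vee x''$, one of $a_x,a_{x'},c'$ precedes $c$. In the first two cases $x$ or $x'$ is true. In the third case $a_{x''}\prec c'$, so $x''$ is true. The connector of a negative clause precedes some port $b_{x,i}$ adjacent to it. By Lemma \ref{lem:switch}(a), $x$ is then false. Thus $\Phi$ is satisfied.

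Conversely, take a satisfying assignment. List first the switches of the true variables, each ordered as in Lemma \ref{lem:switch}(b). Then list the connectors, and finally the switches of the false variables, each ordered as in Lemma \ref{lem:switch}(c). This satisfies every vertex of every switch. It also satisfies the connectors of type $(0,0)$ and those of the clauses with at most two literals.

It remains to choose the relative order of $c$ and $c'$ for each clause $x\vee x'\vee x''$. If $x$ or $x'$ is true, put $c$ before $c'$. Then $c$ has an earlier port and the later neighbour $c'$, and $c'$ has the earlier neighbour $c$. Otherwise $x''$ is true and $x$ is false, and we put $c'$ before $c$, so that $a_{x''}\prec c'\prec c\prec a_x$. In both cases $c$ and $c'$ are satisfied, so the ordering is feasible. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:hard}: } By Proposition \ref{prop:menger} we may consider $(k,\ell)$-orderings, and in particular the problem is in NP. Interchanging $s$ with $t$ and reversing the ordering interchanges $k$ with $\ell$. So we may assume that $\ell\geq 2$. The result now follows from Theorem \ref{thm:typed} and Lemma \ref{lem:transfer}. \qed

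\medskip
If the degree bound is lowered by one, then a greedy argument applies (compare \cite{KP}).

\begin{proposition}\label{prop:greedy}
If every inner vertex has degree at most $k+\ell$, then the existence of a $(k,\ell)$-orientation can be decided in polynomial time.
\end{proposition}

\pf In a $(k,\ell)$-ordering every inner vertex has degree exactly $k+\ell$ and has exactly $k$ edges to earlier vertices. Hence $m=k(n-2)+d(t)$. We may assume that these conditions on the degrees and on $m$ hold.

Start a list with $s$, and repeatedly append an inner vertex with at least $k$ edges to the vertices already listed. If a $(k,\ell)$-ordering exists, then its first unlisted inner vertex is always eligible, so all inner vertices get listed. Conversely, suppose that they all get listed, and append $t$. The equation for $m$ shows that every inner vertex has exactly $k$ edges to earlier vertices, and hence $\ell$ edges to later ones. \qed

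\section{Structure of plane bipolar orientations}\label{sec:plane}

Suppose that $G+st$ is planar. The new edge is directed from $s$ to $t$ in every bipolar orientation of $G+st$, so adding it does not change the problem. By Theorem \ref{thm:LEC}, there is no bipolar orientation unless $G+st$ is 2-connected. In this section and the next we therefore assume that $G$ is 2-connected, is embedded in the sphere, and contains an edge $e^*=st$. Every face $F$ is then bounded by a cycle, whose length we denote by $|F|$.

A {\bf dart} is a pair $d=(v,e)$ in which $v$ is an end of the edge $e$. We write $e(d)=e$, and $\bar d$ denotes the dart at the other end of $e$. A {\bf corner} at $v$ is an ordered pair $c=(d,d')$ of darts at $v$ such that $d'$ is the clockwise successor of $d$. Every corner lies in one face. There are $2m$ corners, and $|F|$ of them lie in $F$.

Let $D$ be an orientation of $G$. For a dart $d=(v,e)$, put $x_D(d)=1$ if $e$ leaves $v$, and $x_D(d)=0$ otherwise. For a corner $c=(d,d')$ put
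\[
\alpha_D(c)=\max\{0,\,x_D(d')-x_D(d)\},\qquad
\beta_D(c)=\max\{0,\,x_D(d)-x_D(d')\}.
\]
The corner is {\bf mixed} if $x_D(d)\neq x_D(d')$, that is, if $\alpha_D(c)+\beta_D(c)=1$. Otherwise it is {\bf pure}. The following lemma is well known \cite{FOR,RT,TT}. We prove it for completeness.

\begin{lemma}\label{lem:local}
An orientation $D$ in which $e^*$ leaves $s$ is bipolar if and only if
\begin{enumerate}
\item[(V)] there are exactly two mixed corners at every inner vertex, and none at the terminals, and
\item[(F)] there are exactly two pure corners in every face.
\end{enumerate}
\end{lemma}

\pf Let $D$ be bipolar and let $\varphi$ be the number of faces. An inner vertex is neither a source nor a sink, so it has at least two mixed corners. A face is not bounded by a directed cycle, so it has at least two pure corners. By Euler's formula $2(n-2)+2\varphi=2m$, which is the number of all corners. Hence (V) and (F) hold.

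Conversely, assume (V) and (F). By (V) and the direction of $e^*$, the only source is $s$ and the only sink is $t$. Suppose that $C$ is a directed cycle. It avoids $s$ and $t$, and these two vertices lie on the same side of $C$ because they are adjacent. Let the open disc on the other side contain $n'$ vertices, $m'$ edges and $\varphi'$ faces. Then $n'-m'+\varphi'=1$, and these faces have $2m'+|C|$ corners in total. Exactly $2\varphi'$ of these corners are pure. There are two mixed ones at each of the $n'$ vertices, and at least one at each vertex of $C$. Therefore
\[
2m'+|C|\geq 2\varphi'+2n'+|C|=2m'+2+|C|,
\]
a contradiction. \qed

\medskip
The {\bf medial digraph} $M$ has vertex set $E$, and one arc from $e(d)$ to $e(d')$ for every corner $(d,d')$. It is connected and has a natural embedding in the sphere whose faces correspond to the vertices and the faces of $G$. The corners at a vertex of $G$ form a directed cycle of $M$, and so do the corners in a face of $G$. These cycles are exactly the face boundaries of $M$.

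Fix a bipolar orientation $D_0$ of $G$, which exists by Theorem \ref{thm:LEC}, and denote its three functions by $x_0,\alpha_0,\beta_0$. A {\bf potential} is an integer function $\pi$ on the darts. For a potential $\pi$, a dart $d$ and a corner $c=(d,d')$, define
\begin{align}
x_\pi(d)&=x_0(d)+\pi(d)-\pi(\bar d),\label{eq:x}\\
\alpha_\pi(c)&=\alpha_0(c)+\pi(d')-\pi(d),\label{eq:alpha}\\
\beta_\pi(c)&=\beta_0(c)+\pi(\overline{d'})-\pi(\bar d).\label{eq:beta}
\end{align}
If we put $h_\pi(e(d))=\pi(d)+\pi(\bar d)$, then
\begin{equation}\label{eq:sum}
\alpha_\pi(c)+\beta_\pi(c)=\alpha_0(c)+\beta_0(c)+h_\pi(e(d'))-h_\pi(e(d)).
\end{equation}

\begin{lemma}\label{lem:identities}
The following hold for every potential $\pi$.
\begin{enumerate}
\item[(a)] $x_\pi(d)+x_\pi(\bar d)=1$ for every dart $d$.
\item[(b)] $\alpha_\pi(c)-\beta_\pi(c)=x_\pi(d')-x_\pi(d)$ for every corner $c=(d,d')$.
\item[(c)] Each of $\alpha_\pi,\beta_\pi$ has sum $1$ over the corners at an inner vertex, and sum $0$ over the corners at a terminal.
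\item[(d)] $\alpha_\pi+\beta_\pi$ has sum $|F|-2$ over the corners in a face $F$.
\end{enumerate}
\end{lemma}

\pf For $\pi=0$, statements (a) and (b) hold by definition. Statements (c) and (d) follow from Lemma \ref{lem:local}, since by (b) the functions $\alpha_0$ and $\beta_0$ have the same sum at each vertex. For general $\pi$, the additional terms cancel in (a) and (b). They telescope around the vertex in (c), and by (\ref{eq:sum}) they telescope along a directed cycle of $M$ in (d). \qed

\begin{lemma}\label{lem:potential}
For every bipolar orientation $D$ there is a potential $\pi$ such that $x_\pi=x_D$, $\alpha_\pi=\alpha_D$ and $\beta_\pi=\beta_D$.
\end{lemma}

\pf Regard $\delta=\alpha_D+\beta_D-\alpha_0-\beta_0$ as an integer function on the arcs of $M$. By Lemma \ref{lem:local}, applied to $D$ and to $D_0$, it has sum zero along every face boundary of $M$. The face boundaries generate the cycle space, so there is an integer function $h$ on $E$ with $h(e^*)=0$ and
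\[
\delta(c)=h(e(d'))-h(e(d))\qquad\mbox{for every corner } c=(d,d').
\]

Let $\rho(e)=1$ if $e$ has different directions in $D$ and $D_0$, and $\rho(e)=0$ otherwise. Modulo $2$ we have $\alpha_D(c)+\beta_D(c)\equiv x_D(d')-x_D(d)$, and likewise for $D_0$. Hence $\delta(c)\equiv\rho(e(d'))-\rho(e(d))$. Since $M$ is connected and $\rho(e^*)=0$, it follows that $h\equiv\rho\pmod 2$. Therefore
\[
\pi(d)=\tfrac12\bigl(h(e(d))+x_D(d)-x_0(d)\bigr)
\]
is an integer for every dart $d$.

The function $x_D-x_0$ takes opposite values on $d$ and $\bar d$. Thus $h_\pi=h$ and $\pi(d)-\pi(\bar d)=x_D(d)-x_0(d)$. The second equation says that $x_\pi=x_D$, and then $\alpha_\pi-\beta_\pi=\alpha_D-\beta_D$ by Lemma \ref{lem:identities}(b). The first equation and (\ref{eq:sum}) give $\alpha_\pi+\beta_\pi=\alpha_D+\beta_D$. The lemma follows. \qed

\section{Plane graphs with both terminals on one face}\label{sec:system}

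We keep the notation of Section \ref{sec:plane}. We may assume that $f(v)+g(v)\leq d_G(v)$ for every inner vertex $v$, since otherwise there is no $(f,g)$-orientation.

When an inner vertex $v$ is being considered, we denote its darts in clockwise order by $d_j$, with $j$ taken modulo $d_G(v)$, and put $c_j=(d_{j-1},d_j)$. Let $d^*=(s,e^*)$. Consider the following system $\cal S$ of inequalities for a potential $\pi$:
\begin{align}
&x_\pi(d^*)\geq 1,\qquad x_\pi(d)\geq 0 &&\mbox{for every dart } d,\label{S1}\\
&\alpha_\pi(c)\geq 0,\qquad \beta_\pi(c)\geq 0 &&\mbox{for every corner } c,\label{S2}\\
&x_\pi(d_j)-\sum_{i=j-g(v)+1}^{j}\alpha_\pi(c_i)\geq 0 &&\mbox{for every inner $v$ and every } j,\label{S3}\\
&x_\pi(\bar d_j)-\sum_{i=j-f(v)+1}^{j}\beta_\pi(c_i)\geq 0 &&\mbox{for every inner $v$ and every } j.\label{S4}
\end{align}
Inequality (\ref{S3}) says that once the edges around $v$ change from entering to leaving, they keep leaving for at least $g(v)$ steps. Inequality (\ref{S4}) is the corresponding statement for entering edges.

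\begin{theorem}\label{thm:system}
The functions $x_\pi$, where $\pi$ is an integer solution of $\cal S$, are exactly the functions $x_D$, where $D$ is an $(f,g)$-orientation of $G$.
\end{theorem}

\pf Let $D$ be an $(f,g)$-orientation and let $\pi$ be given by Lemma \ref{lem:potential}. Clearly (\ref{S1}) and (\ref{S2}) hold. Let $v$ be an inner vertex. By (V), the darts at $v$ with $x_D=1$ form a cyclic interval $d_p,\ldots,d_{p+q-1}$, where $q\geq g(v)$, and $c_p$ is the only corner at $v$ with $\alpha_D=1$. The sum in (\ref{S3}) equals $1$ for $j=p,\ldots,p+g(v)-1$ and equals $0$ for all other $j$. So (\ref{S3}) holds. The same argument, applied to the interval of darts with $x_D=0$, gives (\ref{S4}).

Conversely, let $\pi$ be an integer solution of $\cal S$. By (\ref{S1}) and Lemma \ref{lem:identities}(a), we have $x_\pi=x_D$ for an orientation $D$ in which $e^*$ leaves $s$. We claim that
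\begin{equation}\label{eq:agree}
\alpha_\pi=\alpha_D\qquad\mbox{and}\qquad\beta_\pi=\beta_D.
\end{equation}
By Lemma \ref{lem:identities}(b) and (\ref{S2}), it suffices to show that at every corner one of $\alpha_\pi,\beta_\pi$ vanishes. At a terminal both vanish, by (\ref{S2}) and Lemma \ref{lem:identities}(c). At an inner vertex $v$ we have $f(v),g(v)\geq 1$, so (\ref{S2})--(\ref{S4}) give
\[
\alpha_\pi(c_j)\leq x_\pi(d_j)\qquad\mbox{and}\qquad\beta_\pi(c_j)\leq x_\pi(\bar d_j).
\]
One of the two right-hand sides is zero, and (\ref{eq:agree}) follows.

By (\ref{eq:agree}) and parts (c) and (d) of Lemma \ref{lem:identities}, $D$ satisfies (V) and (F). Hence $D$ is bipolar by Lemma \ref{lem:local}. At an inner vertex $v$, choose $p$ with $\alpha_\pi(c_p)=1$. Then (\ref{S3}) shows that $x_D(d_j)=1$ for $j=p,\ldots,p+g(v)-1$. So $v$ has out-degree at least $g(v)$. In the same way, (\ref{S4}) shows that its in-degree is at least $f(v)$. \qed

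\begin{lemma}\label{lem:difference}
Every inequality of $\cal S$ has the form $\pi(b)-\pi(a)\leq w$, where $a,b$ are darts and $w$ is an integer.
\end{lemma}

\pf For (\ref{S1}) and (\ref{S2}) this is immediate from (\ref{eq:x})--(\ref{eq:beta}). Write $f=f(v)$ and $g=g(v)$. The terms of (\ref{S3}) which involve $\pi$ are
\[
\bigl(\pi(d_j)-\pi(\bar d_j)\bigr)-\bigl(\pi(d_j)-\pi(d_{j-g})\bigr)=\pi(d_{j-g})-\pi(\bar d_j),
\]
and those of (\ref{S4}) are
\[
\bigl(\pi(\bar d_j)-\pi(d_j)\bigr)-\bigl(\pi(\bar d_j)-\pi(\bar d_{j-f})\bigr)=\pi(\bar d_{j-f})-\pi(d_j).
\]
All other terms are integers determined by $D_0$, $f$ and $g$. \qed

\medskip
Let $N$ be the digraph whose vertices are the darts, with an arc of weight $w$ from $a$ to $b$ for each inequality $\pi(b)-\pi(a)\leq w$ of $\cal S$. It has $2m$ vertices and at most $10m+1$ arcs.

\begin{corollary}\label{cor:char}
The graph $G$ has an $(f,g)$-orientation if and only if $N$ has no directed cycle of negative weight.
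\end{corollary}

\pf If $N$ has a negative cycle, then the sum of the corresponding inequalities shows that $\cal S$ has no solution. Otherwise, let $\pi(b)$ be the least weight of a directed walk in $N$ ending at $b$, where the walk with no arcs is allowed. This is an integer solution of $\cal S$. Now apply Theorem \ref{thm:system}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:planar}: } In linear time we add the edge $e^*$, test 2-connectivity and the inequalities $f(v)+g(v)\leq d_G(v)$, and find an embedding and the orientation $D_0$. The digraph $N$ can be constructed in time $O(m^2)$. Within the same bound, the Bellman--Ford algorithm returns either a negative cycle or the potential $\pi$ from the proof of Corollary \ref{cor:char}. In the second case (\ref{eq:x}) gives the orientation.

A prescribed direction is one more inequality $x_\pi(d)\geq 1$, which again has the form in Lemma \ref{lem:difference}. The cost of the orientation is an affine function of $\pi$. It is bounded on the real solutions of the system, because these satisfy $0\leq x_\pi\leq 1$. The constraint matrix is the transposed incidence matrix of a digraph, so it is totally unimodular, and the right-hand sides are integers. Hence, if the system is feasible, an optimal solution which is integral can be found in polynomial time (see \cite{Schrijver}). By Theorem \ref{thm:system} it gives a cheapest $(f,g)$-orientation with the prescribed directions. \qed

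\section{Remarks and open problems}\label{sec:remarks}

Theorems \ref{thm:LEC} and \ref{thm:hard} and Proposition \ref{prop:greedy} determine the complexity for every choice of the two requirements and of a degree bound.

\begin{corollary}
Let $k,\ell,\Delta$ be fixed positive integers, and consider graphs whose inner vertices have degree at most $\Delta$. Deciding whether there is a $(k,\ell)$-orientation is polynomial if $k=\ell=1$ or $\Delta\leq k+\ell$, and NP-complete in all other cases.
\end{corollary}

It is essential in Theorem \ref{thm:planar} that all requirements are positive. If requirements equal to zero are allowed, so that further sources and sinks may occur, then the ordering problem is NP-complete for planar graphs by Theorem \ref{thm:typed}.

Our proof also needs the terminals to lie on a common face. Take a directed cycle, and add arcs from $s$ to all of its vertices and from all of its vertices to $t$. This plane digraph satisfies (V) and (F) but is not acyclic. Thus the following case is covered by neither of our theorems.

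\begin{problem}
What is the complexity of deciding whether a planar graph has a $(1,2)$-orientation when $s$ and $t$ need not lie on a common face?
\end{problem}

In our reduction the ports $a_x$ are the only vertices of degree four in $G-\{s,t\}$.

\begin{problem}
What is the complexity of deciding whether $G$ has a $(1,2)$-orientation when $G-\{s,t\}$ is planar and has maximum degree three?
\end{problem}

\end{document}
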